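\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\st}{\mathsf{s}}
\newcommand{\pa}{\mathsf{p}}
\newcommand{\op}{\mathsf{o}}

\begin{document}

\title{An improved upper bound on lattice stick number of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, No and Oh showed that the lattice stick number $s_L(K)$ of a nontrivial knot $K$
other than the trefoil is at most $3c(K)+2$, where $c(K)$ is the crossing number.
We lower the leading coefficient by proving that $s_L(K) \leq \frac{8}{3}c(K)+4$
for every nontrivial knot.
Stronger bounds are obtained for $2$-bridge knots and for knots
having a basic polyhedron as a minimal diagram.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\em knot\/} is a tame simple closed curve in $\mathbb{R}^3$, taken up to ambient isotopy,
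and $c(K)$ denotes the crossing number of a knot $K$.
Every knot can be realized as a polygon whose vertices have integer coordinates
and whose sides, called {\em sticks\/}, are parallel to the coordinate axes.
The least number of sticks in such a polygon is the {\em lattice stick number\/} $s_L(K)$.

Janse van Rensburg and Promislow \cite{JP} proved that $s_L(K)$ is at least six times the bridge number.
Huh and Oh \cite{HO} showed that $s_L(3_1)=12$ and $s_L(4_1)=14$,
and Huang and Yang \cite{HY} that $s_L(5_1)=s_L(5_2)=16$.
For nontrivial knots in general, Adams et al.\ \cite{A} obtained $s_L(K) \leq 6c(K)-4$.
Hong, No and Oh \cite{HNO} improved this to
\[ s_L(K) \leq 3c(K)+2 \]
when $K$ is not the trefoil, and to $3c(K)-4$ when $K$ is prime and non-alternating.
To our knowledge these have remained the best general bounds.
They are derived from the arc index, which is at most $c(K)+2$ by a theorem of Bae and Park \cite{BP}.
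An estimate by the arc index alone cannot have a coefficient below $3$,
since the $(n+1,n)$-torus knot has arc index $2n+1$ and lattice stick number $6n$ \cite{A}.

In this paper we work directly with a minimal diagram and obtain a smaller coefficient.

\begin{theorem} \label{thm:main}
Every nontrivial knot $K$ satisfies $s_L(K) \leq \frac{8}{3}c(K)+4$.
\end{theorem}

Rounded down, this bound is attained by $3_1$ and $4_1$.
It is smaller than $3c(K)+2$ when $c(K) \geq 7$, and smaller than $3c(K)-4$ when $c(K) \geq 25$.
The same construction gives more for two classes of knots.
Basic polyhedra are defined in Section \ref{sec:tangle}.

\begin{theorem} \label{thm:special}
If a knot $K$ has a minimal diagram whose underlying graph is a basic polyhedron,
then $s_L(K) \leq \frac{7}{3}(c(K)+2)$.
If $K$ is a $2$-bridge knot, then $s_L(K) \leq 2c(K)+7$.
\end{theorem}

For comparison, Kim and No \cite{KN} proved $s_L(K) \leq 2p+6$ for the $2$-bridge knot with fraction $p/q$.
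For $(2,p)$-torus knots this is one less than our bound, but in general $p$ can be exponential in $c(K)$.

We do not claim that $\frac83$ is optimal.
By the bridge number bound, a connected sum of trefoils needs at least $2c(K)+6$ sticks,
so the best coefficient lies between $2$ and $\frac83$.
We have not been able to decide whether $s_L(K) \leq 2c(K)+6$ for all knots.
For non-split links it is false, because a chain of $n$ trefoils
can be drawn with $5n-2$ crossings and needs at least $12n$ sticks.

Our building blocks, and the removal of two sticks in Lemma \ref{lem:close}, come from \cite{HNO}.
We assemble the blocks along Conway's tangle decomposition \cite{C},
using orthogonal drawings of plane graphs in the sense of Tamassia \cite{T}.

\section{Tangles and basic polyhedra} \label{sec:tangle}

A {\em tangle\/} $T$ is a diagram in a disk with four ends on the boundary and with $c(T) \geq 1$ crossings.
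The ends cut the boundary into four {\em sides\/}, and a pair of opposite sides is an {\em axis\/}.
Gluing two tangles $S$ and $B$ along a side gives a {\em sum\/} $S+B$.
The axis of the sum consists of the two sides opposite to the glued ones.

A {\em $k$-twist\/} is an alternating sum of $k \geq 1$ crossings along one axis, and a {\em clasp\/} is a $2$-twist.
An {\em exceptional\/} tangle is an alternating sum of a clasp and a crossing,
taken along the axis which is not that of the clasp.
Recall that a {\em flype\/} moves a single crossing of a sum past the neighboring summand and turns that summand over.
It is an isotopy fixing the ends.

We call a tangle {\em admissible\/} if
\begin{itemize}
\item it has no closed component,
\item no isotopy fixing its ends reduces the number of crossings, and
\item at least four edges leave each nonempty set of its crossings, the ends being counted as edges.
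\end{itemize}
Subtangles of an admissible tangle are admissible.
The third condition passes from two summands to their sum, because they share only two edges.
Hence flypes also preserve admissibility.

A {\em basic polyhedron\/} is a connected loopless $4$-valent graph on the sphere, with at least four vertices,
such that whenever the vertices are divided into two sets of size at least two, at least six edges join the two sets.
A tangle is {\em polyhedral\/} if it is obtained from a basic polyhedron
by removing a small disk around one vertex $\infty$ and substituting tangles for all other vertices.
The next lemma is a form of Conway's decomposition \cite{C}.

\begin{lemma} \label{lem:decomp}
An admissible tangle $T$ with $c(T) \geq 2$ is polyhedral or a sum.
A sum can be written along its axis as $S_1+\dots+S_r$, $r \geq 2$,
where each $S_j$ is a crossing, a polyhedral tangle, or a sum along the other axis.
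At most one $S_j$ is a clasp.
\end{lemma}

\begin{proof}
Cover the crossings of $T$ by $m \geq 2$ disjoint subtangles with $m$ as small as possible.
Contract each of them to a vertex, and the outside of $T$ to a vertex $\infty$.
The resulting graph $G$ is $4$-valent and $4$-edge-connected.
If $m=2$, then any two vertices are joined by two edges and $T$ is a sum.

Let $m \geq 3$, and suppose that $G$ is not a basic polyhedron.
All edge cuts have even size, so exactly four edges leave some vertex set $U$
with $\infty \notin U$ and $2 \leq |U| \leq m-1$.
By $4$-edge-connectivity both $U$ and its complement induce connected subgraphs.
So $U$ is enclosed by a simple closed curve which meets only these four edges.
Merging $U$ into one subtangle contradicts the choice of $m$.

For the second assertion take $r$ maximal and apply the first assertion to the summands.
A clasp among the $S_j$ joins its two left ends to each other and its two right ends to each other.
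Two such clasps would have a closed component between them.
\end{proof}

\section{Lattice arc presentations of tangles}

Let $\Pi$ be the plane $x=y$, seen from the side $x>y$ with the $z$-axis pointing up.
We call $i$ the {\em index\/} of the point $(i,i,z)$.
For $i<j$, the points $(i,i,z)$ and $(j,j,z)$ are joined by two paths of two sticks each.
These are the {\em front elbow\/} through $(j,i,z)$ and the {\em back elbow\/} through $(i,j,z)$.

A {\em lattice arc presentation\/} is a family of disjoint simple arcs made of finitely many elbows
and vertical sticks in $\Pi$, whose ends are of the following kinds.
An {\em upper\/} or {\em lower\/} end is a vertical ray in $\Pi$.
A {\em left\/} or {\em right\/} end is an endpoint of an elbow whose index is strictly smaller, respectively larger,
than the indices of all other endpoints of elbows and of all vertical sticks.
We imagine left and right ends to be prolonged horizontally in $\Pi$,
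so that a presentation with four ends determines a tangle up to isotopy.
We count the {\em corners\/} of a presentation, that is, the points where the direction changes.
A closed polygon has as many corners as sticks.

Applying increasing functions to the indices and to the heights changes
neither the isotopy type nor the number of corners.
So we may use real coordinates and make them integers at the end.
The number of corners is also preserved by the maps sending $(x,y,z)$ to $(-y,-x,-z)$, $(-y,-x,z)$ and $(y,x,z)$.
These respectively turn the picture by $180^\circ$, reflect it from left to right, and change all crossings.

A {\em position\/} of a tangle is the following assignment of directions to its ends.
Two opposite ends point up and down.
The other two form the {\em horizontal pair\/}.
Each of them is either {\em straight\/}, that is, a left or a right end as the cyclic order dictates,
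or is {\em bent\/} to point up or down.
A position in which both are bent in the same direction is a {\em fork\/}.
The {\em cost\/} of a position of $T$ is the least number $f$ of corners
in a lattice arc presentation of $T$ with these directions, and its {\em excess\/} is
\[ 3f-8c(T). \]
We can bend a straight end by attaching a vertical ray.
This raises the cost by at most $1$ and the excess by at most $3$.

Now fix an axis of $T$.
Each of its two sides has exactly one end from the horizontal pair.
The {\em state\/} of this end is $\st$ if it is straight,
$\pa$ if it points in the same direction as the other end of its side,
and $\op$ if it points in the opposite direction.
Let $d_T(\alpha,\beta)$ be the largest excess of a position whose states on the two sides are $\alpha$ and $\beta$.
Forks have the states $(\pa,\op)$ or $(\op,\pa)$.
Note that passing to the other axis interchanges $\pa$ and $\op$.

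A {\em layout\/} is a crossing-free drawing, by horizontal and vertical segments and rays,
of a $4$-valent graph with four unbounded edges, in which every maximal horizontal piece contains a vertex.
A tangle substituted for a vertex receives a position.
Its horizontal pair lies on the two edges leaving the vertex horizontally.
Such an end is straight if its edge has no bend, and otherwise is bent in the direction in which the edge first turns.

\begin{lemma} \label{lem:layout}
Suppose that $T$ is obtained by substituting tangles for the vertices of a layout,
and that the unbounded edges point as in a given position of $T$.
Then the cost of this position is at most the sum of the costs at the vertices.
The same holds for the excess.
\end{lemma}

\begin{proof}
Call the maximal horizontal pieces {\em rows\/}, and perturb them to distinct heights.
Take a cheapest presentation at each vertex.
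Along a row, translate these presentations so that the right end of each is the left end of the next.
Suppose that two elbows with indices $i<j$ and $j<k$ are joined in this way.
If one is front and the other is back, they meet without a corner.
If both are front, we replace them by the front elbow from $i$ to $k$.
This is an isotopy across the horizontal rectangle $[j,k]\times[i,j]$,
which is free since all other parts of the row lie in $x<j$ or in $y>j$.
The case of two back elbows is symmetric.
So each row has a presentation with no additional corners.

We put these presentations into disjoint horizontal slabs, in the order of the rows from bottom to top.
Between two slabs there are only vertical sticks, whose indices are ordered like the vertical segments of the layout.
The sticks entering the next row are consecutive.
Change the indices of that row by an increasing function so that its lower ends continue these sticks,
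and so that all its indices lie strictly between those of the neighboring sticks.
The remaining sticks pass straight through the slab, and no corner is added.
If a row contains a left or right end of $T$, then no stick passes it on that side,
so we can finally move this end beyond all other indices.
The statement on the excess follows because the numbers of crossings add up.
\end{proof}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.95,tg/.style={circle,draw,fill=white,inner sep=1.5pt}]
\draw (-0.8,0)--(1,0)--(1,1.8);
\draw (0,-0.8)--(0,1)--(1.8,1);
\node[tg] at (0,0) {$S$};
\node[tg] at (1,1) {$B$};
\begin{scope}[xshift=4.2cm]
\draw (0,-0.8)--(0,1.8);
\draw (1.8,1)--(-1,1)--(-1,0)--(1,0)--(1,1.8);
\node[tg] at (0,0) {$A$};
\node[tg] at (0,1) {$R$};
\node[tg] at (1,1) {$B$};
\end{scope}
\begin{scope}[xshift=6.6cm,yshift=-0.15cm,scale=0.65]
\draw (2,-1)--(2,-0.2);
\draw (2,0.2)--(2,1)--(4,1)--(4,-1);
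\draw (3,3)--(3,1.2);
\draw (3,0.8)--(3,0)--(1,0)--(1,2)--(2.8,2);
\draw (3.2,2)--(5,2);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Two layouts of a sum, and an exceptional tangle}
\label{fig:layouts}
\end{figure}

\begin{lemma} \label{lem:sum}
Let $T=S+B$, and take states with respect to the axis of this sum.
\begin{enumerate}
\item $d_T(\alpha,\beta) \leq d_S(\alpha,\pa)+d_B(\pa,\beta)$.
\item Suppose that $S$ is a sum of $A$ and $R$ along the other axis.
Consider the position of $T$ with states $(\op,\beta)$ whose horizontal pair contains an end of $R$.
Its cost is at most the total cost of a fork of $A$,
a position of $R$ with exactly one straight end, and a position of $B$ with states $(\st,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:layout} to the first and the second layout in Figure \ref{fig:layouts}, respectively,
after bending the horizontal rays as required.
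For the other choice of the horizontal pair use the reflected layout.
In the second layout the end in state $\op$ is the upper end of $R$.
\end{proof}

\begin{lemma} \label{lem:small}
\begin{enumerate}
\item A position of a crossing with $j$ straight ends has cost at most $3-j$, and so excess at most $1-3j$.
\item A $k$-twist has cost at most $2k$, and so excess at most $-2k$,
in the states $(\pa,\st)$, $(\st,\pa)$ and $(\st,\st)$ with respect to its axis.
\item A position of an exceptional tangle with at least one straight end has cost at most $7$, and so excess at most $-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetries above, it is enough to treat one handedness and one choice of the horizontal pair.

(1) The $z$-axis and an elbow from index $-1$ to index $1$ form a crossing with one corner and two straight ends.

(2) Take the $z$-axis as one strand.
The other strand comes from below at index $(-1)^k$ up to height $0$.
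There it spirals outward through the indices $(-1)^{k+1-j}j$, $j=1,\dots,k+1$,
along $k$ elbows which are alternately front and back.
Elbows on the same side of $\Pi$ are nested, hence disjoint.
Lifting the spiral gradually, we see a $k$-twist in the states $(\pa,\st)$, and there are $2k$ corners.
For $(\st,\st)$ with $k \geq 2$, apply Lemma \ref{lem:sum}(1) to a crossing and a $(k-1)$-twist.

(3) By a flype we may assume that the single crossing is on the side of a straight end.
By (2), the cost of a clasp is at most $5$ in a fork and in any position with a straight end.
So Lemma \ref{lem:sum}(1) gives the bound $5+2$ for the states $(\st,\st)$ and $(\op,\st)$.

For $(\pa,\st)$, let one strand come from below at index $2$ up to height $1$,
follow the front elbow to index $4$, and go down.
Let the other come from above at index $3$ down to height $0$,
follow the front elbow to index $1$, and then the back elbow to index $5$.
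They have $3+4$ corners.
Lifting the last elbow to height $2$ gives the third picture in Figure \ref{fig:layouts}, which is an exceptional tangle.
\end{proof}

\section{Orthogonal drawings of basic polyhedra}

Biedl \cite{B} showed that a $3$-connected plane graph with $n$ vertices, all of degree at most four,
has an orthogonal drawing with at most $\frac43 n+O(1)$ bends.
We need a variant with a prescribed outer shape and an extra saving at marked vertices.
We derive it from the following theorem of \cite{T}.

\begin{theorem} {\textup{(Tamassia)}} \label{thm:T}
Let $H$ be a $2$-connected plane graph with degrees at most four.
Assign positive multiples of $90^\circ$ to its angles, with sum $360^\circ$ at every vertex,
and a sequence of left and right bends to every edge.
Suppose that the total turning is $360^\circ$ along the outer cycle and along the boundary of every bounded face,
each traversed counterclockwise.
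Then $H$ has a crossing-free drawing by horizontal and vertical segments
with the same embedding and with these angles and bends.
\end{theorem}

Fix a basic polyhedron $G$ and a vertex $\infty$.
Let $H=G-\infty$ have $m$ vertices, and regard the four edges at $\infty$ as {\em rays\/} attached to $H$.
By definition $G$ has no multiple edges.
If a set $Z$ of at most three vertices separates $G$, then every component of $G-Z$ has at least two vertices,
and so sends at least six edges to $Z$.
Thus $Z$ consists of three mutually non-adjacent vertices.
It follows that $H$ is $2$-connected and that its outer cycle has no chord.

The rays are attached at four distinct vertices of the outer cycle, the {\em terminals\/}.
Vertices not on the outer cycle are {\em inner\/}.
At a terminal, the edge opposite to the ray leads to an inner vertex, the {\em partner\/} of the terminal.
Let $k_v$ be the number of terminals with partner $v$, so that $\sum_v k_v=4$.
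We write $|F|$ for the number of edges of a face $F$.

\begin{lemma} \label{lem:weights}
There are numbers $w_0(v,F) \geq 0$, for inner vertices $v$ and faces $F$ at $v$, such that
$\sum_F w_0(v,F)=1-\frac{k_v}{4}$ for every inner vertex $v$
and $\sum_v w_0(v,F)=|F|-3$ for every bounded face $F$.
\end{lemma}

\begin{proof}
Regard $|F|-3$ as a supply and $1-\frac{k_v}{4}$ as a demand.
The graph $H$ has $2m-2$ edges and $m-1$ bounded faces.
If the outer cycle has length $\ell$, then the total supply and the total demand are both $m-\ell-1$.
By the supply-demand form of Hall's theorem \cite{G}, it suffices to show that
the demand of any set $U$ of inner vertices is at most the supply of the faces meeting $U$.
This is clear if all bounded faces meet $U$, so assume otherwise.

Glue the faces meeting $U$ along their common edges, and along nothing else.
We get a surface, and every vertex of $U$ lies in its interior.
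Consider a component with $V$ vertices, $E$ edges, $I$ interior vertices and Euler characteristic $\chi \leq 1$.
It has $V-I$ boundary edges and $\chi-V+E$ faces, so its supply is
\[ 2E-(V-I)-3(\chi-V+E) = I+(2V-E)-3\chi. \]
It is enough to show that this is at least $I$.

The edges of the component form a subgraph of $H$ with $V_0$ vertices, where $3 \leq V_0 \leq V$.
At least four edges of $G$ leave these vertices, so $4V_0-2E \geq 4$.
Hence the supply can be less than $I$ only if $\chi=1$, $V=V_0$ and $4V_0-2E=4$.
In that case the subgraph is all of $H$, because $G$ is a basic polyhedron.
Then the component has $m-1$ faces, contrary to our assumption.
\end{proof}

In the next proof a typical vertex is first given one angle of $180^\circ$ and three of $60^\circ$,
in the spirit of the flat angle assignments of Aerts and Felsner \cite{AF}.
All directions are then rounded at random.

\begin{lemma} \label{lem:drawing}
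Mark any $q$ non-terminal vertices of $H$, and choose a pair of opposite rays.
Then $H$ with its rays has a layout with the following properties.
\begin{enumerate}
\item The rays have no bends and point in four different directions, the chosen pair being horizontal.
Every edge of $H$ has at most one bend.
\item At the top and bottom terminals, the two edges leaving horizontally are bent in the same direction.
\item One can discard, for each marked vertex, at most one edge leaving it horizontally,
so that at most $\frac13(4m-6-q)$ bent edges remain.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Fractional bends.}
Start with the numbers $w_0$.
For each terminal $u$, with partner $v$, and for both faces $F$ containing the edge $uv$,
add $\frac18$ to the number at $(v,F)$ and put $-\frac18$ at $(u,F)$.
At a non-terminal vertex of the outer cycle put $1$ on the outer face and $0$ on the others.
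Call the resulting numbers $w(v,F)$.
Their sum is $1$ at every non-terminal vertex and $|F|-3$ around every bounded face $F$.

We define a number $\tau_v(e)$ for each edge $e$ at a vertex $v$, listing the four edges $e_1,\dots,e_4$ counterclockwise.
At a terminal with ray $e_1$ put $\tau_v=(0,\frac12,0,-\frac12)$.
At any other vertex put $\tau_v=\sum_F w(v,F)\,\tau^F$, where
\[ \tau^F=\left(\tfrac12,\tfrac16,-\tfrac16,-\tfrac12\right) \quad \text{when $F$ lies between $e_4$ and $e_1$.} \]
The entries of $\tau_v$ lie in $[-\frac12,\frac12]$ and have sum $0$.
If $F$ lies between $e_i$ and $e_{i+1}$, and $F$ is bounded in case $v$ is a terminal, then
\begin{equation} \label{eq:diff}
\tau_v(e_i)-\tau_v(e_{i+1})=\tfrac13-\tfrac43\,w(v,F).
\end{equation}
For an edge $e$ of $H$ directed from $u$ to $v$, let $t(e)=\tau_u(e)-\tau_v(e)$.
Then $|t(e)| \leq 1$, and $t(e)=1$ along the counterclockwise outer cycle.
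By \eqref{eq:diff}, the counterclockwise sum of $t$ around a bounded face $F$ is $\frac13|F|-\frac43(|F|-3)=4-|F|$.

{\em Rounding.}
Since these sums are integers, there are real numbers $\psi_v$ with $\psi_v-\psi_u \equiv t(e) \pmod 1$
for every edge $e$ from $u$ to $v$.
Choose $\phi \in [0,1)$ uniformly at random, let $\varepsilon_v$ be the fractional part of $\psi_v+\phi$, and put
\[ \rho_v(e)=\lfloor \tau_v(e)+\varepsilon_v \rfloor, \qquad n(e)=\rho_u(e)-\rho_v(e). \]
The numbers $\tau_u(e)+\varepsilon_u$ and $\tau_v(e)+\varepsilon_v$ have the same fractional part,
so $n(e)=t(e)+\varepsilon_u-\varepsilon_v$.
Therefore $n(e) \in \{-1,0,1\}$, $n(e)=1$ along the outer cycle, and the sum of $n$ around a bounded face $F$ is $4-|F|$.

Give $e$ one left bend, no bend or one right bend according as $n(e)$ is $1$, $0$ or $-1$.
Make all angles $90^\circ$, except for an outer angle of $180^\circ$ at each terminal.
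The total turning around a bounded face is then $360^\circ$.
The outer cycle turns left on each edge and right at each non-terminal vertex, so its total turning is also $360^\circ$.
Theorem \ref{thm:T} now gives a drawing of $H$.
Its outer cycle consists of four monotone staircases, and the terminals are leftmost, lowest, rightmost and highest.
So the rays can be added.
After a quarter turn, if necessary, we have a layout satisfying (1) and (2).

{\em Counting.}
If a marked vertex $v$ has an edge $e$ leaving horizontally with $\rho_v(e) \neq 0$, discard one such edge.
For any vertex $v$, let $N_v$ be the number of remaining edges $e$ of $H$ at $v$ with $\rho_v(e) \neq 0$.
At most $\sum_v N_v$ bent edges remain.
The probability of $\rho_v(e) \neq 0$ is $|\tau_v(e)|$,
so the expectation $\mathbb{E}N_v$ is at most $\|\tau_v\|=\sum_e|\tau_v(e)|$.
For a terminal this is $1$.

Let $v$ be non-terminal. We have $\|\tau^F\|=\frac43$.
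If $v$ is the partner of a terminal along $e_1$,
then the two added weights $\frac18$ contribute $(0,\frac1{12},0,-\frac1{12})$ to $\tau_v$. Hence
\begin{equation} \label{eq:unmarked}
\mathbb{E}N_v \leq \|\tau_v\| \leq \tfrac43\left(1-\tfrac{k_v}{4}\right)+\tfrac{k_v}{6}=\tfrac43-\tfrac{k_v}{6}.
\end{equation}
We claim that a marked vertex satisfies
\begin{equation} \label{eq:marked}
\mathbb{E}N_v \leq 1-\tfrac{k_v}{6}.
\end{equation}
If $k_v \geq 3$, then the contributions of two opposite edges cancel, which lowers \eqref{eq:unmarked} by $\frac13$.
So let $k_v \leq 2$, in which case $1-\frac{k_v}{6} \geq \frac23$.
Write $\tau_i=\tau_v(e_i)$. By \eqref{eq:diff} we have $\tau_{i+1} \geq \tau_i-\frac13$.

Suppose first that two opposite entries, say $\tau_1$ and $\tau_3$, are positive.
If only one of $\tau_2,\tau_4$ is negative, it is at least $-\frac13$.
If both are negative, then $\tau_2+\tau_4 \geq \tau_1+\tau_3-\frac23=-(\tau_2+\tau_4)-\frac23$,
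so their sum is at least $-\frac13$.
As the four entries have sum $0$, we get $\|\tau_v\| \leq \frac23$ in both cases.
If two opposite entries are negative, the same argument applies with $\tau_{i-1} \leq \tau_i+\frac13$.

Suppose now that no two opposite entries are both positive or both negative.
A nonzero $\rho_v(e_i)$ has the sign of $\tau_i$, and it is $1$ if $\varepsilon_v \geq \frac12$ and $-1$ otherwise.
So at most two edges have $\rho_v \neq 0$.
If there are two, they are adjacent, and the one leaving horizontally is discarded.
Thus $N_v \leq 1$, and $\mathbb{E}N_v$ is at most the probability $\max_i\tau_i-\min_i\tau_i$ that some $\rho_v(e_i)$ is nonzero.
By \eqref{eq:diff}, opposite entries differ by at most $\frac23$.
Adjacent entries differ by at most $1-\frac{k_v}{6}$, because $0 \leq w(v,F) \leq 1-\frac{k_v}{8}$.
This proves \eqref{eq:marked}.

Altogether the expectation of $\sum_v N_v$ is at most
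\[ 4+\tfrac43(m-4)-\tfrac{q}{3}-\tfrac46=\tfrac13(4m-6-q), \]
so (3) holds for some $\phi$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:special}}

We first bound the excess of all admissible tangles, and then close the tangles up.

\begin{lemma} \label{lem:excess}
Let $T$ be an admissible tangle.
\begin{enumerate}
\item[(a)] If $T$ is polyhedral, then a position with $j$ straight ends has excess at most $-2-2j$.
\item[(b)] If $T$ is a sum other than a clasp, then $d_T(\op,\st)$ and $d_T(\st,\op)$,
taken with respect to the axis of the sum, are at most $-3$.
\item[(c)] $d_T(\st,\st) \leq -3$, and $d_T(\st,\st) \leq -4$ unless $T$ is exceptional.
\item[(d)] A position with a straight end has excess at most $-1$.
A fork has excess at most $1$, and at most $0$ unless $T$ is a crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $c(T)$.
For a crossing, see Lemma \ref{lem:small}(1).
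For a $k$-twist with $k \geq 2$, all assertions follow from Lemma \ref{lem:small}(2) by bending one end where needed.
In particular $d_T(\op,\st) \leq 3-2k$, which is at most $-3$ for $k \geq 3$.
So assume that $T$ is not a twist.

(a) Apply Lemma \ref{lem:drawing} with the horizontal pair of the given position,
marking the $q$ non-terminal vertices which carry exceptional tangles.
Then bend the horizontal rays as required.
A bent edge of $H$ leaves exactly one of its two vertices horizontally.
If the edge is not discarded, assign it to that vertex, and let $b_v$ be the number of edges assigned to $v$.
The excess of the tangle at $v$ is at most $a_v+3b_v$, where
\[
a_v=\begin{cases}
-4 & \text{at an unmarked non-terminal vertex,}\\
-3 & \text{at a marked vertex,}\\
-5 & \text{at the top and bottom terminals,}\\
-3 & \text{at the left or right terminal, if its ray is straight,}\\
-1 & \text{at the left or right terminal, if its ray is bent.}
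\end{cases}
\]
The second line follows from Lemma \ref{lem:small}(3), by which one end can be bent without raising the bound $-3$.
In the third line the position is a fork and $b_v=2$, so (d) applies.
The other lines follow from (c) by bending ends.
The left and right terminals together contribute $-2-2j$ to $\sum a_v$.
By Lemma \ref{lem:layout} the excess of $T$ is at most
\[ -4(m-4)+q-10+(-2-2j)+(4m-6-q)=-2-2j. \]

(b) By symmetry we consider $(\op,\st)$.
Decompose $T$ as in Lemma \ref{lem:decomp}.
After flypes the first summand $S$ is not a crossing, and we write $T=S+B$.
If $S$ is polyhedral, then Lemma \ref{lem:sum}(1), (a) and (d) give $d_T(\op,\st) \leq -2-1$.
Otherwise $S$ is a sum along the other axis,
and Lemma \ref{lem:sum}(2), (d) and (c) give $d_T(\op,\st) \leq 1-1-3$.

(c) By (a) and Lemma \ref{lem:small}(3), we may assume that $T$ is a sum and is not exceptional.
It suffices to write $T=S+B$ with $d_S(\st,\pa) \leq -3$, after flypes and possibly reading the sum backwards.
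Indeed $d_B(\pa,\st) \leq -1$ by (d), and Lemma \ref{lem:sum}(1) then applies.

Consider those summands in Lemma \ref{lem:decomp} which are not crossings.
If there is only one and it is a clasp, then there are at least two other summands.
Gather them into a twist $S$ and use Lemma \ref{lem:small}(2).
In all other cases the first or the last of these summands is not a clasp, because at most one of them is.
Call it $S$, and flype the crossings away so that $S$ is at the end of the sum.
If $S$ is polyhedral, use (a).
If $S$ is a sum along the other axis, use (b), recalling that the state $\pa$ for $T$ is the state $\op$ for the axis of $S$.

(d) The first assertion follows from (c) by bending an end, or from Lemma \ref{lem:small}(3) if $T$ is exceptional.
The second follows from (a), or from (b) by bending an end.
\end{proof}

\begin{lemma} \label{lem:best}
An admissible tangle $T$ with $c(T) \geq 2$ has a position with exactly one straight end and excess at most $-4$.
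\end{lemma}

\begin{proof}
For twists and polyhedral tangles this follows from Lemmas \ref{lem:small}(2) and \ref{lem:excess}(a).
Otherwise decompose $T$ as in Lemma \ref{lem:decomp},
and look at the first and the last of the summands which are not crossings.

Suppose that one of them, $S$, is a sum along the other axis.
Write $T=S+B$ after flypes.
Split $S$ into two summands, and name them $A$ and $R$ so that $R$ is a crossing if either of them is.
In Lemma \ref{lem:sum}(2) the excesses of $A$ and $R$ add up to at most $1-2$ if $R$ is a crossing,
and to at most $0-1$ if it is not.
Since $d_B(\st,\st) \leq -3$, we are done.

Suppose that both are polyhedral.
If they coincide, then up to flypes $T=P+B$ with $P$ polyhedral and $B$ a twist, and $d_T(\op,\st) \leq -2-2$.
If not, then up to flypes $T$ is $P+P'$ or $P+B+P'$ with $P$ and $P'$ polyhedral.
As $d_B(\pa,\pa) \leq -1+3$ by Lemma \ref{lem:excess}(d), we get $d_T(\op,\st) \leq -2+2-4$.
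\end{proof}

\begin{lemma} \label{lem:close}
For $j=1,\dots,r$, let $T_j$ be obtained from a diagram of a knot $K_j$ by removing a small disk around one crossing.
Suppose that $T_j$ has a position with exactly one straight end and cost $f_j$.
Then every connected sum $K$ of $K_1,\dots,K_r$ satisfies $s_L(K) \leq \sum_j (f_j+4)+4$.
\end{lemma}

\begin{proof}
Choose the axis of $T_j$ for which the given states are $(\st,\pa)$.
Add the removed crossing at the second side, using the first layout in Figure \ref{fig:layouts} or its reflection.
We get a presentation of a tangle $Q_j$ with two straight ends and at most $f_j+2$ corners.
The knot $K_j$ is obtained from $Q_j$ by joining the two ends on each side of the other axis.
Bend both straight ends into the state $\pa$ for that axis.
Now $Q_j$ has at most $f_j+4$ corners,
and $K_j$ is obtained by joining its two upper ends and joining its two lower ends.

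Stack $Q_1,\dots,Q_r$ in successive horizontal slabs,
changing indices so that the upper ends of each continue the lower ends of the next.
Close the stack by one elbow at the top and one at the bottom, which adds six corners.
The result is a connected sum of the $K_j$.
Rotating $Q_j$ by $180^\circ$ about the $z$-axis before stacking exchanges its two lower ends,
and so reverses the orientation with which $K_j$ is attached.
Choosing these rotations successively, we obtain $K$.

Finally we remove two sticks as in \cite{HNO}.
One upper end of $Q_r$ was made by bending a straight end.
It is therefore a vertical stick which starts at an elbow and has the largest or the smallest index of $Q_r$.
Choose the top elbow on the same side of $\Pi$ as that elbow.
The vertical stick and its two neighbors then form a U-shaped path in a plane
$x=\text{constant}$ or $y=\text{constant}$,
and no other part of the knot meets this plane in or above the slab of $Q_r$.
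Slide the vertical stick until the shorter neighbor disappears.
The same can be done at the bottom of $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a minimal diagram of $K$, and split it as a connected sum along two-edge cuts as long as possible.
We obtain diagrams $D_1,\dots,D_r$ with $c_1,\dots,c_r \geq 1$ crossings, where $\sum_j c_j=c(K)$.
Each $D_j$ is a minimal diagram of its knot, since otherwise $K$ would have a smaller diagram.
So $c_j \geq 3$.
As $D_j$ has no two-edge cut, removing one crossing leaves an admissible tangle with $c_j-1 \geq 2$ crossings.
By Lemma \ref{lem:best} it has a position with exactly one straight end and cost
\[ f_j \leq \tfrac13\bigl(8(c_j-1)-4\bigr)=\tfrac83c_j-4. \]
Lemma \ref{lem:close} now gives $s_L(K) \leq \frac83c(K)+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Suppose that a minimal diagram of $K$ is a basic polyhedron.
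Apply Lemma \ref{lem:drawing} with $m=c(K)-1$ and $q=0$, and bend one horizontal ray.
By Lemmas \ref{lem:layout} and \ref{lem:small}(1) the cost is at most $m+\frac13(4m-6)+1$.
Lemma \ref{lem:close} adds $8$, and the total is $\frac73(c(K)+2)$.

For the second assertion, call a tangle {\em rational\/} if it is alternating and is built from one crossing
by repeatedly adding a crossing at a side.
We claim that a rational tangle $T$ has cost at most $2c(T)+1$ in every fork,
and in some position with exactly one straight end.
For twists this follows from Lemma \ref{lem:small}(2).
Otherwise flypes give $T=S+B$, where $B$ is a twist
and $S$ is a sum of a rational tangle $A$ and a crossing $R$ along the other axis.
Both $B$ and $R$ can be flyped to either side of their sums,
so Lemma \ref{lem:sum}(2) applies to every fork of $T$ and to the states $(\op,\st)$.
By induction and Lemma \ref{lem:small}, the cost is at most $(2c(A)+1)+2+2c(B)=2c(T)+1$.

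The standard reduced alternating diagram of a $2$-bridge knot $K$ is minimal \cite{M},
and removing its last crossing leaves a rational tangle.
Hence $s_L(K) \leq 2(c(K)-1)+1+8=2c(K)+7$ by Lemma \ref{lem:close}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C. Adams, M. Chu, T. Crawford, S. Jensen, K. Siegel and L. Zhang,
{\em Stick index of knots and links in the cubic lattice},
J. Knot Theory Ramif. \textbf{21} (2012) 1250041.

\bibitem{AF} N. Aerts and S. Felsner,
{\em Straight line triangle representations},
Discrete Comput. Geom. \textbf{57} (2017) 257--280.

\bibitem{BP} Y. Bae and C. Park,
{\em An upper bound of arc index of links},
Math. Proc. Camb. Phil. Soc. \textbf{129} (2000) 491--500.

\bibitem{B} T. Biedl,
{\em Optimal orthogonal drawings of triconnected plane graphs},
Algorithm Theory -- SWAT'96, Lecture Notes in Comput. Sci. \textbf{1097} (1996) 333--344.

\bibitem{C} J. Conway,
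{\em An enumeration of knots and links, and some of their algebraic properties},
Computational Problems in Abstract Algebra, Pergamon (1970) 329--358.

\bibitem{G} D. Gale,
{\em A theorem on flows in networks},
Pacific J. Math. \textbf{7} (1957) 1073--1082.

\bibitem{HNO} K. Hong, S. No and S. Oh,
{\em Upper bound on lattice stick number of knots},
Math. Proc. Camb. Phil. Soc. \textbf{155} (2013) 173--179; arXiv:1209.0048.

\bibitem{HY} Y. Huang and W. Yang,
{\em Lattice stick number of knots},
J. Phys. A: Math. Theor. \textbf{50} (2017) 505204.

\bibitem{HO} Y. Huh and S. Oh,
{\em Lattice stick numbers of small knots},
J. Knot Theory Ramif. \textbf{14} (2005) 859--867.

\bibitem{JP} E. Janse van Rensburg and S. Promislow,
{\em The curvature of lattice knots},
J. Knot Theory Ramif. \textbf{8} (1999) 463--490.

\bibitem{KN} H. Kim and S. No,
{\em Circuit presentation and lattice stick number with exactly 4 $z$-sticks},
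arXiv:1805.00213.

\bibitem{M} K. Murasugi,
{\em Jones polynomials and classical conjectures in knot theory},
Topology \textbf{26} (1987) 187--194.

\bibitem{T} R. Tamassia,
{\em On embedding a graph in the grid with the minimum number of bends},
SIAM J. Comput. \textbf{16} (1987) 421--444.

\end{thebibliography}

\end{document}
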